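# On the Exact Load of Three-User D2D Coded Caching with Coded Placement and Unrestricted Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study device-to-device (D2D) coded caching without assuming uncoded placement or one-shot delivery. For three users with arbitrary cache sizes and at least three files, we determine the optimal worst-case load over all deliveries and all placements that encode each file separately, linearly or not. If user $k$ lacks a fraction $s_k$ of the library and $S=s_1+s_2+s_3$, this load is $\max\{s_1,s_2,s_3,S/2\}+(S-1)^+$, and uncoded placement attains it. For completely arbitrary codes and a growing library, we prove that the same load is optimal whenever one user lacks at least as much as the other two together, and that it is always within a factor of $10/9$ of optimal. Finally, for any number $K$ of users, each storing a fraction $(K-2)/K$ of the library, we prove that the Ji–Caire–Molisch scheme is optimal among all codes with separately encoded files.

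## I. Introduction

Caching moves traffic from busy hours to quiet ones. In the model of Maddah-Ali and Niesen [1], the users fill their memories during a *placement phase*, before any request is known. In the *delivery phase*, a server broadcasts coded messages that help several users at once. This *shared-link* problem is solved under *uncoded placement*, where caches hold plain file bits [2], [3]. For arbitrary placement it is solved within a factor of about $2$, and exactly for at most five users and a large library [4].

Ji, Caire and Molisch (JCM) [5] removed the server from the delivery phase, so that every message must be computed from a single cache. With $K$ users, each storing a fraction $t/K$ of the library for an integer $t$, their scheme has load $(K-t)/t$. Sengupta and Tandon [6] proved this optimal within a factor of $8$. Yapar, Wan, Schaefer and Caire [7] reduced the factor to $4$. They also found the exact optimum under uncoded placement and *one-shot delivery*, in which each requested bit is decoded from the message of one sender. Ibrahim, Zewail and Yener [8] treated unequal caches under uncoded placement and gave a closed form for three users. As observed in [7], splitting the converse into one problem per sender relies on one-shot delivery.

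Much less is known once the caches may be coded. Wang, Liu and Kang [9] treated three users with two files. For three or more files, to the best of our knowledge, the optimal load of the three-user network is known only at minimum memory and when the caches together hold at least twice the library. The difficulty is that coded caches can be jointly dependent although no two of them share any information. A receiver may then cancel interference by combining the messages of different senders, which no argument based on sub-files accounts for.

### A. Our Contributions

1. For three users with arbitrary cache sizes, we find the exact optimal load over all *per-file* placements and all deliveries (Theorem 1). A per-file placement applies arbitrary functions to each file. The result also holds when the caches mix files freely inside each of three equal parts of the library. The main step is an entropy inequality that limits the gain from aligning interference across senders (Lemma 3).
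2. With no restriction on the code, we find the exact large-library load of every three-user network in which one user lacks at least as much as the other two together. For all other cache sizes we leave a gap of at most $1/8$ of a file and a factor of at most $10/9$ (Theorem 2).
3. For every $K\ge 3$, we prove that the JCM load at $t=K-2$ is optimal among all codes with per-file placement (Theorem 3). With four users, this makes every corner point of the JCM scheme optimal in that class.

We do not close the gap in item 2, and for $K\ge4$ we do not determine the whole trade-off.

Section II gives the model and the background, and Section III states the results. Section IV describes a matching scheme, and Section V compares the bounds numerically. The converses are proved in the appendices.

## II. Problem Setting and Related Background

### A. Notation

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. For three users, $(i,j,k)$ denotes any ordering of $\{1,2,3\}$.

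### B. D2D Caching Problem Setting

The library consists of $N\ge K$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. User $k\in[K]$ stores a function $Z_k$ of the library of at most $M_kF$ bits. Put
$$m_k=\frac{M_k}{N},\qquad s_k=1-m_k,\qquad S=\sum_{k\in[K]}s_k,\qquad s_{\max}=\max_k s_k .$$
We assume $m_k\le1$ and $\sum_k m_k\ge1$. Without the latter, delivery is impossible.

Given a request vector $\boldsymbol d\in[N]^K$, user $k$ broadcasts a codeword $X_k$, which is a function of $(Z_k,\boldsymbol d)$. Its length may depend on $k$ and $\boldsymbol d$. User $k$ then estimates $W_{d_k}$ from $\boldsymbol d$, $Z_k$ and $X=(X_1,\dots,X_K)$.

A load $R$ is *achievable* if, for every $\epsilon>0$, there is a code with $F\ge1/\epsilon$ and caches of at most $(M_k+\epsilon)F$ bits such that, for every $\boldsymbol d$, the codewords have total length at most $(R+\epsilon)F$ and the error probability is at most $\epsilon$. The infimum of the achievable loads is $R^*$.

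**Definition 1 (Per-file placement).** A placement is *per-file* if $Z_k=(\phi_{k,1}(W_1),\dots,\phi_{k,N}(W_N))$ for arbitrary functions $\phi_{k,n}$. The optimal load over such placements, with unrestricted delivery, is $R^*_{\rm pf}$.

Clearly $R^*\le R^*_{\rm pf}$. Uncoded placement is per-file, and so is any placement that stores erasure-code symbols, hashes or quantized versions of individual files. The functions may differ across users and files, and memory may be divided unevenly among the files.

### C. Main Background Results

*1) Equal caches.* If $m_k=t/K$ for all $k$, with $t\in[K]$, the load $(K-t)/t$ is achievable with uncoded placement [5].

*2) Three unequal caches.* For $K=3$, the load found in [8, Theorem 7] under uncoded placement can be written as
$$R_3:=\max\{s_{\max},\,S/2\}+(S-1)^+ . \tag{1}$$
For $S\le1$ this equals the cut-set bound.

*3) Converse techniques.* The three-node case of the induction in [10, Lemma 1] gives inequalities (6)–(8) below. Serving many demands from one set of caches, with a sliding window of active users, is the method behind the shared-link bound [4, Theorem 4]. We adapt it in Appendices B and C. All these steps are proved here in full.

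## III. Main Results

**Theorem 1 (Three users, per-file placement).** *For $K=3$, $N\ge3$ and all cache sizes,*
$$R^*_{\rm pf}=\max\{s_{\max},\,S/2\}+(S-1)^+ .$$

Achievability is recalled in Section IV, and the converse is proved in Appendix A. For equal caches $m\in[1/3,1]$, the theorem gives $R^*_{\rm pf}=\max\{(7-9m)/2,\ 3(1-m)/2\}$, which is the JCM load with memory sharing.

**Theorem 2 (Three users, arbitrary codes).** *Let $K=3$, $N\ge3$ and $P_N=2-\frac{M_1+M_2+M_3}{N-2}$. Then*
$$R^*\ \ge\ \max\left\{s_{\max}+P_N^+,\ \ \frac S2+\frac34P_N^++\frac14(2P_N-1)^+\right\}. \tag{2}$$

The proof is in Appendix B.

**Corollary 1 (Large libraries).** *Fix $m_1\le m_2\le m_3$ and let $N\to\infty$. If $m_1\le m_2+m_3-1$, then $R^*=R_3-O(1/N)$. For all cache sizes,*
$$R_3\le R^*+\tfrac18+O(1/N)\qquad\text{and}\qquad R_3\le\tfrac{10}{9}R^*+O(1/N).$$

*Proof.* Put $P=S-1\le1$, so that $P_N=P-O(1/N)$. The condition $m_1\le m_2+m_3-1$ is equivalent to $s_{\max}\ge S/2$. In that case, and also when $P\le0$, the bound (2) equals $R_3-O(1/N)$.

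Otherwise $R_3=(2+6P)/4$, and the second term of (2) is $(2+5P+(2P-1)^+)/4-O(1/N)$. The difference of the two main terms is $\min\{P,1-P\}/4\le1/8$. Their ratio increases on $[0,1/2]$ and decreases on $[1/2,1]$, and at $P=1/2$ it is $10/9$. ∎

**Theorem 3 ($K$ users, per-file placement).** *For $N\ge K\ge3$,*
$$R^*_{\rm pf}\ \ge\ \frac{S}{K-1}+\frac{2\big((2K-1)S-3K+1\big)}{(K-1)^2(K-2)} . \tag{3}$$
*If $m_k=t/K$ for all $k$ and $t\in\{1,K-2,K-1,K\}$, then $R^*_{\rm pf}=(K-t)/t$.*

The proof is in Appendix C. The new case is $t=K-2$, and the other three are elementary.

**Remark 1 (Coding across files).** Suppose that the library is divided into $b$ blocks of $\ell$ files and that the caches encode each block separately but otherwise arbitrarily. Regard each block as a single file. A request for blocks can be served by $\ell$ deliveries, the $a$-th of which serves the $a$-th file of each requested block. This gives a per-file code with the same fractions $m_k$ and no larger load. Hence Theorem 1 holds for such placements whenever $b\ge3$, and Theorem 3 holds whenever $b\ge K$.

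**Remark 2 (Why sub-file bounds do not suffice).** Split each file into halves $A,B$, and let the three users store $A$, $B$ and $A\oplus B$. Any two caches determine the library. The inequalities (6)–(8), which prove the equal-cache bound under uncoded placement, then give only $R\ge3/4$. Theorem 1 gives $R\ge5/4$.

## IV. An Achievable Scheme for Three Users

The load (1) was achieved in [8]. We include a short construction for completeness. Sizes are fractions of a file, and we ignore rounding.

*1) Placement phase.* Divide each file into parts of size $p_k$ stored only by user $k$, parts of size $q_k$ stored by the two users other than $k$, and a remainder stored by everyone.

If $S\le1$, take $p_k=0$ and $q_k=s_k$.

If $S>1$, put $P=S-1$, $Q=1-P$ and $q^*=\max\{Q/2,\ s_{\max}-P\}$. Choose
$$(s_k-P)^+\le q_k\le q^*,\qquad q_1+q_2+q_3=Q,\qquad p_k=P+q_k-s_k .$$
Such a choice exists because $3q^*\ge Q$ and $\sum_k(s_k-P)^+\le Q$. For the last inequality, a sum with one positive term is at most $1-P=Q$, and a sum with two or three is at most $S-2P=Q$. We then have $p_k\ge0$ and $\sum_kp_k=P$, so the remainder is empty. User $k$ lacks exactly $P-p_k+q_k=s_k$ of each file.

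*2) Delivery phase.* The parts stored by one user are sent uncoded, at total cost $2\sum_kp_k$. User $k$ still needs a part of size $q_k$, which both other users have. Let $q=q_1+q_2+q_3$.

- If all $q_k\le q/2$, user $k$ sends the XOR of two pieces of size $q/2-q_k$, one for each other user. User $i$ receives $(q/2-q_j)+(q/2-q_k)=q_i$, and the cost is $q/2$.
- If $q_k>q/2$ for some $k$, the two smaller parts are XORed with disjoint pieces of the largest, and the rest of the largest is sent uncoded. The cost is $q_k$.

The load is therefore $\max\{s_{\max},S/2\}$ when $S\le 1$, and at most $2P+q^*=R_3$ when $S>1$.

*Example.* For $(m_1,m_2,m_3)=(0.2,0.7,0.7)$, take $p=(0,0.2,0.2)$ and $(q_1,q_2,q_3)=(0.4,0.1,0.1)$. The load is $1.2$, whereas the single-user cut-set bound is $0.8$. By Corollary 1, no code of any kind improves on $1.2$ as $N\to\infty$.

## V. Numerical Evaluations

The table compares the bounds for three equal caches as $N\to\infty$. The first row is the shared-link optimum [4], which is the lower bound on which the factor of $4$ in [7] is based.

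| $M/N$ | $1/3$ | $5/12$ | $1/2$ | $7/12$ | $2/3$ |
|---|---|---|---|---|---|
| Shared-link optimum | $1$ | $5/6$ | $2/3$ | $1/2$ | $1/3$ |
| Lower bound on $R^*$ (Theorem 2) | $2$ | $25/16$ | $9/8$ | $13/16$ | $1/2$ |
| $R^*_{\rm pf}$ (Theorem 1) | $2$ | $13/8$ | $5/4$ | $7/8$ | $1/2$ |

## VI. Conclusions

In a three-user D2D network, neither coding within files nor joint decoding across senders improves on uncoded placement with one-shot delivery, whatever the cache sizes. For a large library, coding across files gains nothing when one user is much weaker than the others, and it reduces the load by at most $10\%$ otherwise. Whether it gains anything in the latter case remains open. So does the per-file trade-off for $K\ge4$ away from the points in Theorem 3.

## Appendix A: Converse for Theorem 1

In all appendices, entropies are normalized by the file size. We omit terms that vanish with $\epsilon$, including those from Fano's inequality. Each proof uses a number of such steps that depends only on $N$ and $K$.

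We use two elementary facts, both also in conditional form. First, if $G$ is a function of $(Y,Z)$ and also a function of $(Y',Z')$, submodularity gives $H(Y,Z)+H(Y',Z')\ge H(G)+H(Z,Z')$. That is,
$$H(Y|Z)+H(Y'|Z')\ \ge\ H(G)-I(Z;Z'). \tag{4}$$
Second,
$$I(T;W|D)=0\quad\Longrightarrow\quad I(Y;W|D)\le I(Y;W|D,T). \tag{5}$$

### A. Setup

Draw $\boldsymbol d$ uniformly among the request vectors with three distinct entries. Throughout this appendix we condition on $\boldsymbol d$ and on all files that are not requested. Rename $W_{d_n}$ as $W_n$, and let $Z_{kn}$ be the component of cache $k$ computed from it. Then:

- the three tuples $(W_n,Z_{1n},Z_{2n},Z_{3n})$ are independent;
- $X_k$ is a function of $Z_k=(Z_{k1},Z_{k2},Z_{k3})$;
- $W_k$ is a function of $(Z_k,X_i,X_j)$.

Each requested index is uniform on $[N]$. So $H(Z_{kn})$ does not depend on $n$ and is at most $m_k$. Since (1) is nonincreasing in each $m_k$, we may redefine $m_k$ as this entropy. The quantities
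$$a_j=I(Z_{in};Z_{kn}),\qquad e_j=H(W_n|Z_i,Z_k)=1-m_i-m_k+a_j$$
also do not depend on $n$. With $P=S-1$, we have $s_j-a_j=P-e_j$. Define
$$x_i=H(X_i),\qquad u_k=H(X|Z_k,W_k),\qquad v_{ik}=H(X_i|Z_k,W_k).$$
Thus $R\ge x_1+x_2+x_3$, and $u_k$ is the interference that user $k$ cannot cancel.

**Lemma 1.** *For every ordering $(i,j,k)$,*
$$x_i+x_j\ge s_k+u_k, \tag{6}$$
$$u_k\ge v_{ik}+e_j, \tag{7}$$
$$v_{ik}\ge e_i, \tag{8}$$
$$v_{ik}+v_{ki}\ge P-e_j. \tag{9}$$

*Proof.* User $k$ decodes $W_k$, so $x_i+x_j\ge H(X|Z_k)=H(W_k|Z_k)+u_k$. This is (6).

Since $X_i$ is a function of $Z_i$, and user $i$ decodes $W_i$,
$$u_k\ge v_{ik}+H(X_j|Z_i,Z_k,W_k)\ge v_{ik}+H(W_i|Z_i,Z_k,W_k)=v_{ik}+e_j .$$
Likewise, $v_{ik}\ge H(X_i|Z_j,Z_k,W_k)\ge H(W_j|Z_j,Z_k,W_k)=e_i$.

For (9), condition on $(W_i,W_k)$ and apply (4) to the pairs $(X_i,Z_k)$ and $(X_k,Z_i)$, with $G=(X_i,X_k)$. This gives
$$v_{ik}+v_{ki}\ge H(X_i,X_k|W_i,W_k)-a_j\ge s_j-a_j ,$$
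where the last step holds because user $j$ decodes $W_j$. ∎

By (6), $R\ge s_k$ and $2R\ge S$. By (6), (7), (9) and $x_k\ge v_{ki}$,
$$R\ge x_k+s_k+u_k\ge s_k+v_{ki}+v_{ik}+e_j\ge s_k+P. \tag{10}$$
It remains to prove $R\ge S/2+P$.

### B. The Dependence of a Codeword on Its Sender's Own Request

Define
$$o_i=H(X_i|W_j,W_k),\qquad o_{ij}=H(X_i|Z_j,W_j,W_k),\qquad y_{ik}=I(X_i;W_k|Z_j,W_j).$$
Here $o_i$ measures how much $X_i$ depends on the file that user $i$ itself requests. The term $y_{ik}$ is what $X_i$ reveals about $W_k$ to the third user $j$. By the chain rule,
$$v_{ij}=y_{ik}+o_{ij}. \tag{11}$$
The next lemma shows that $o_i$ creates interference. The lemma after it shows that $y_{ik}$ can be small only at a price.

**Lemma 2.** $\quad u_j+u_k\ \ge\ s_i-a_i+o_i+y_{ij}+y_{ik}.$

*Proof.* We have
$$u_j=H(X|Z_j,W_j,W_k)+I(X;W_k|Z_j,W_j)\ge H(X|Z_j,W_j,W_k)+y_{ik},$$
and the same with $j$ and $k$ exchanged. Apply (4) conditionally on $(W_j,W_k)$, with $Y=Y'=G=X$:
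$$H(X|Z_j,W_j,W_k)+H(X|Z_k,W_j,W_k)\ge H(X|W_j,W_k)-a_i .$$
Finally, $H(X|W_j,W_k)\ge o_i+H(X|Z_i,W_j,W_k)\ge o_i+s_i$. ∎

**Lemma 3.** $\quad s_k-a_k\ \le\ 2(v_{ik}+v_{jk}-u_k)+y_{ik}+y_{jk}+(o_i-o_{ik})+(o_j-o_{jk}).$

The term $v_{ik}+v_{jk}-u_k=I(X_i;X_j|Z_k,W_k)$ is the amount of interference that the two senders align at user $k$.

*Proof.* Put $A=Z_{ik}$, $B=Z_{jk}$, $C=(Z_{ki},Z_{kj})$ and $Y=(X_i,X_j)$. The variable $C$ is independent of $W_k$. The codeword $X_i$ depends on $W_k$ only through $A$, and $X_j$ only through $B$. Since $Z_{kk}$ is a function of $W_k$,
$$s_k=I(W_k;Y|C,Z_{kk})\le I(W_k;Y|C)=I(A,B;Y|C).$$
Moreover, $I(B;Y|C)\le I(B;A,Y|C)=a_k+I(B;Y|A,C)$. Hence
$$s_k-a_k\le I(A;Y|B,C)+I(B;Y|A,C). \tag{12}$$

We bound the first term on the right. By the dependence structure just noted,
$$H(Y|A,B,C)=H(Y|W_k,C)=u_k,\qquad H(X_j|B,C)=H(X_j|W_k,C)=v_{jk}.$$
Also, $H(X_i|B,C)=v_{ik}+I(X_i;W_k|B,C)$. Subadditivity applied to $H(Y|B,C)$ therefore gives
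$$I(A;Y|B,C)\le v_{ik}+v_{jk}-u_k+I(X_i;W_k|B,C). \tag{13}$$

Next,
$$
\begin{aligned}
I(X_i;W_k|B,C)&\le I(X_i;W_k|Z_{jk},Z_{ki},W_j)\\
&\le I(X_i,Z_{ki};W_k|Z_{jk},W_j)\\
&=I(X_i;W_k|Z_{jk},W_j)+I(Z_{ki};W_k|X_i,Z_{jk},W_j).
\end{aligned}
$$
The first step is (5) with $T=W_j$, which determines $Z_{kj}$. By (5) with $T=Z_{ji}$, the first term in the last line is at most $I(X_i;W_k|Z_j,W_j)=y_{ik}$. Since $Z_{ki}$ is independent of $(W_j,W_k)$, the second term is at most
$$I(Z_{ki};X_i,W_k|Z_{jk},W_j)=I(Z_{ki};X_i|W_j,W_k)=o_i-o_{ik}.$$
So the first term on the right of (12) is at most $v_{ik}+v_{jk}-u_k+y_{ik}+o_i-o_{ik}$. Exchanging $i$ and $j$ bounds the second term, and the lemma follows. ∎

### C. Combining the Inequalities

Let $U$, $E$ and $O$ be the sums of $u_k$, $e_k$ and $o_k$ over the three users. Let $V$, $\Upsilon$ and $O'$ be the sums of $v_{ik}$, $y_{ik}$ and $o_{ik}$ over the six ordered pairs. Put $\Delta=\sum_k(s_k-a_k)=3P-E$. By (11), $V=\Upsilon+O'$.

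Summing Lemma 2 over $i$ and Lemma 3 over $k$ gives
$$O\le 2U-\Delta-\Upsilon,\qquad \Delta\le 2V-2U+\Upsilon+2O-O'.$$
Substituting the first inequality into the second, we obtain
$$3\Delta\le 2V+2U-(\Upsilon+O')=V+2U. \tag{14}$$
Summing (7) and (8) over the ordered pairs gives $2U\ge V+2E$ and $V\ge2E$. In particular, $U\ge2E$. Then (14) yields $9P-3E\le4U-2E$, so
$$9P\le4U+E\le\tfrac92U .$$
Hence $U\ge2P$. Summing (6) over $k$ gives $2R\ge S+U\ge S+2P$. Together with (10) and the bounds $R\ge s_k$ and $2R\ge S$, this proves $R\ge R_3$. ∎

## Appendix B: Proof of Theorem 2

The placement is now arbitrary. Draw $\boldsymbol d$ uniformly among the request vectors with distinct entries, and condition on $\boldsymbol d$ only. Define
$$x_i=H(X_i),\qquad u_k=H(X|Z_k,W_{d_k}),\qquad v_{ik}=H(X_i|Z_k,W_{d_k}).$$
For a two-element set $T\subset[N]$, let $W_T$ denote the two files that it indexes, and $W_{\bar T}$ the other $N-2$ files. With $T$ uniformly random, put
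$$e_j=\frac{1}{N-2}\,\mathbb E_T\,H(W_{\bar T}|Z_i,Z_k,W_T).$$
We show that (6), (7) and (9) remain valid, with $P_N$ in place of $P$.

*Inequality (6).* We have $\sum_nH(W_n|Z_k)\ge N-M_k$. Hence $H(W_{d_k}|Z_k)\ge s_k$, and the earlier proof applies.

*Inequality (7).* As before, $u_k\ge v_{ik}+H(W_{d_i}|Z_i,Z_k,W_{d_k})$. Conditioning further on $W_{d_j}$ bounds the last term below by the average of $H(W_n|Z_i,Z_k,W_T)$ over $T$ and $n\notin T$. By subadditivity, this average is at least $e_j$.

*Inequality (9).* Fix $d_i$ and $d_k$, put $T=\{d_i,d_k\}$, and let $d_j$ run through the other $N-2$ files. Let $\mathbf X_i$ and $\mathbf X_k$ collect the codewords of users $i$ and $k$ for these demands. From them and $Z_j$, user $j$ decodes all of $W_{\bar T}$. So $H(\mathbf X_i,\mathbf X_k|W_T)\ge N-2-M_j$. By (4),
$$H(\mathbf X_i|Z_k,W_T)+H(\mathbf X_k|Z_i,W_T)\ge N-2-M_j-I(Z_i;Z_k|W_T).$$
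Moreover,
$$I(Z_i;Z_k|W_T)\le M_i+M_k-(N-2)+H(W_{\bar T}|Z_i,Z_k,W_T).$$
Averaged over $(d_i,d_k)$, the left side of the first display is at most $(N-2)(v_{ik}+v_{ki})$. Hence $v_{ik}+v_{ki}\ge P_N-e_j$.

As in Appendix A, it follows that $R\ge s_k$, $2R\ge S$ and $R\ge s_k+P_N$. This proves the first bound in (2).

For the second bound, let $U$, $V$ and $E$ be the sums defined as before. Summing (7) and (9) gives
$$2U\ge V+2E\ge3P_N+E .$$
Since $e_j\ge0$ and $e_j\ge1-(M_i+M_k)/(N-2)$, we have $E\ge(2P_N-1)^+$. Also $U\ge0$. So $2U\ge3P_N^++(2P_N-1)^+$, and $2R\ge S+U$ completes the proof. ∎

## Appendix C: Proof of Theorem 3

### A. Reduction to Identical Inputs

Take a code with per-file placement and load $R$. For an independent copy $L$ of the whole library, let $Z_k(L)$ be the cache of user $k$ computed from $L$.

Given $K$ independent copies $L_1,\dots,L_K$, we define a *round* as follows. For each $n\in[N]$, assemble a library whose file $n+k$ (modulo $N$) is taken from $L_k$, for every $k\in[K]$. The remaining files are drawn afresh and made public. Serve the demand $(n+1,\dots,n+K)$ on this library. We say that $L_k$ occupies *slot* $k$ of the round.

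Since the placement is per-file, the output $X_i$ of user $i$ in a round is a function of $Z_i(L_1),\dots,Z_i(L_K)$ and public variables. User $k$ decodes $L_k$.

From now on, entropies are normalized by $NF$ and conditioned on all public variables. They are also averaged over all $K!$ labelings of the users. A round then has load at most $R$. Put
$$s=H(L|Z_k(L))\ge S/K,\qquad u=H\big(X\,\big|\,Z_k(L_1),\dots,Z_k(L_K),L_k\big).$$
By the argument for (6),
$$\frac{K-1}{K}R\ge s+u. \tag{15}$$

### B. A Sliding Family of Rounds

Let $A=(A_a)$ and $B=(B_a)$, for $a\in\mathbb Z_K$, be $2K$ independent copies of the library. For $r\in[K]$, *stage* $r$ consists of $K$ rounds, indexed by $a\in\mathbb Z_K$. In round $a$ of stage $r$:

- slot $r$ holds $B_a$;
- if $r<K$, slot $r+1$ holds $A_{a+r}$;
- every other slot holds a fresh public copy.

Let $Y^r$ be the output of stage $r$, let $Y_i^r$ be the part sent by user $i$, and write $Y^{<r}=(Y^1,\dots,Y^{r-1})$. Let $Z_i$ now denote the caches of user $i$ for all copies in $A$ and $B$, and put $h=H/K$. Then $Y^r_i$ is a function of $Z_i$. From $Y^r$, user $r$ decodes $B$ and user $r+1$ decodes $A$.

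Define, for $r\in[K]$,
$$f_r=h(Y^r|Y^{<r},A),\qquad o_r=h(Y^r_r|Y^{<r},A),\qquad \beta_r=h(B|Y^{<r},Z_r,A).$$
Define also $\omega_r=h(Y^r_{r+1}|Y^{<r},A)$ for $r<K$, and $\rho=h(B|Y^1,\dots,Y^K,A)$. By the chain rule,
$$1=\sum_{r=1}^Kf_r+\rho. \tag{16}$$
Finally, put
$$\Omega=\sum_{r=1}^{K-1}\omega_r+\sum_{r=1}^Ko_r+\rho .$$
Apart from $\rho$, this counts the new information that a receiver sends itself, and from which it therefore cannot benefit.

**Lemma 4.** $\quad\binom{K-1}{2}u\ \ge\ (2K-1)s-3+\Omega.$

*Proof.* Since $Y_r^r$ is a function of $Z_r$ and user $r$ decodes $B$, we have $f_r\ge o_r+\beta_r$. Also $\beta_1=s$. Thus (16) gives
$$1\ge\sum_{r=1}^Ko_r+\rho+s+\sum_{r=2}^K\beta_r. \tag{17}$$

Fix $r<K$. Slot $r+1$ is public in all stages before $r$, so $h(Y^{<r}|Z_{r+1})\le(r-1)u$. User $r+1$ decodes $A$ in stage $r$, so
$$2s=h(A,B|Z_{r+1})\le(r-1)u+h(Y^r|Y^{<r},Z_{r+1})+\beta_{r+1}.$$
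Since $Y^r_{r+1}$ is a function of $Z_{r+1}$,
$$h(Y^r|Y^{<r})\ge\omega_r+h(Y^r|Y^{<r},Z_{r+1})\ge\omega_r+2s-(r-1)u-\beta_{r+1}.$$
The sum of the left sides over $r<K$ is at most $h(A,B)=2$. Hence
$$2\ge\sum_{r=1}^{K-1}\omega_r+2(K-1)s-\binom{K-1}{2}u-\sum_{r=2}^K\beta_r. \tag{18}$$
Adding (17) and (18) proves the lemma. ∎

**Lemma 5.** $\quad\Omega\ge1/K.$

*Proof.* Given $A$ and the public variables, rounds with different indices $a$ are independent. For a fixed $a$, the copies $A_{a+1},\dots,A_{a+K-1}$ are distinct and independent. So every entropy below equals the corresponding entropy in a simpler experiment: one private copy occupies slot $r$ of round $r$, for $r\in[K]$, and all other slots hold independent public copies. After averaging over the labelings, this experiment is symmetric in the users.

For a sender $i>r$, exchanging the labels $i$ and $r+1$ gives
$$h(Y^r_i|Y^{<r},A)=\omega_r .$$
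For a sender $i<r$, remove stage $i$ from the conditioning. What remains involves $r-2$ earlier stages, one current stage, and a sender whose slot holds the private copy in none of them. Up to a relabeling, this is the configuration that defines $\omega_{r-1}$. Therefore
$$h(Y^r_i|Y^{<r},A)\le\omega_{r-1}.$$

By subadditivity over the senders, $f_r\le(K-r)\omega_r+(r-1)\omega_{r-1}+o_r$, where terms with a zero coefficient are absent. Summing over $r$ and using (16),
$$1\le K\sum_{r=1}^{K-1}\omega_r+\sum_{r=1}^Ko_r+\rho\le K\Omega . \qquad ∎$$

### C. Completion of the Proof

Lemmas 4 and 5 give $\binom{K-1}{2}u\ge(2K-1)s-3+1/K$. Substituting this into (15) and using $s\ge S/K$ proves (3).

Now let $m_k=t/K$ for all $k$, so that $S=K-t$.

- For $t=K-2$, the right side of (3) is $\frac{2}{K-1}+\frac{2}{(K-1)(K-2)}=\frac2{K-2}$.
- For $t=K-1$, (15) gives $R\ge1/(K-1)$. The case $t=K$ is trivial.
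- For $t=1$, the caches of the users other than $i$ leave at least $1/K$ of each copy undetermined. Together with $X_i$, they determine the $K-1$ copies that those users request. So $H(X_i)\ge(K-1)/K$ for every $i$, and $R\ge K-1$.

In each case the JCM scheme [5] attains the bound. ∎
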